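\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Rigidity of Vertical Helicoids in $M\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42 (primary), 53B25, 53C24, 17C50 (secondary).}
\keywords{helicoid -- product space -- harmonic function -- Jordan algebra.}

\begin{abstract}
De Lima and Roitman proved that a vertical helicoid of $M\times\R$ with totally geodesic horizontal sections is locally a twisting, that is, it is swept out by a one-parameter group of isometries. We study what happens without this hypothesis. When $M$ is a space form of any dimension, we show that the conclusion holds if the sections have at most two nonzero principal curvatures, and we determine these helicoids. In particular, no hypothesis is needed in $\s^3\times\R$ or $\h^3\times\R$. We classify the vertical helicoids which are graphs of pluriharmonic functions on domains of $\C^m$. They are twistings, given by determinants of Euclidean Jordan algebras. This answers a question of Hoppe and Tkachev. We also prove that, in every dimension, an entire harmonic function on $\R^n$ with minimal graph is affine. Finally, we show that the twisting theorem without its hypothesis is false for general $M$, even for complex hyperbolic spaces.
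\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study how rigid the \emph{vertical helicoids} of a Riemannian product $M^n\times\R$ are. These hypersurfaces, introduced by de Lima and Roitman \cite{dLR}, are minimal and have minimal horizontal sections. The basic examples are \emph{twistings}: one moves a suitable minimal hypersurface of $M$ by a one-parameter group of isometries while raising it at constant speed. The structure theorem of \cite{dLR} (Theorem 4 there) is a partial converse. It asserts that a vertical helicoid with nonvanishing angle function and \emph{totally geodesic} horizontal sections is locally a twisting. The hypothesis on the sections is automatic for $n=2$, but it fails for many of the examples in \cite{dLR}. One is thus led to ask whether every vertical helicoid is a twisting.

Locally, the question concerns harmonic functions with minimal graph. In $\R^3$, these were determined by Hamel \cite{hamel} (see also Graustein \cite{graustein}). In higher dimensions, examples were found by Choe and Hoppe \cite{choe-hoppe} and by Hoppe and Tkachev \cite{HT}, who call such functions \emph{perfectly harmonic} and raise the problem of classifying them. We know of no earlier classification in $\s^3$, in $\h^3$, or in $\R^n$ for $n\ge4$.

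Our first results concern the space forms $Q_c^n$. We prove that a vertical helicoid of $Q_c^n\times\R$ is a twisting as soon as its sections have at most two nonzero principal curvatures, with no assumption on the angle function. If the sections are not totally geodesic, we describe the helicoid explicitly (Theorem \ref{th-ranktwo}). For $n=3$, the hypothesis is void, so Hamel's theorem extends to $\s^3$ and $\h^3$ (Theorem \ref{th-three}).

Next, we allow sections of arbitrary rank and classify the pluriharmonic functions on domains of $\C^m$ whose graphs are minimal (Theorem \ref{th-jordan}). Up to an affine term, they are combinations of arguments of determinants of Euclidean Jordan algebras. Hence the corresponding vertical helicoids are twistings. This also determines the class $\mathcal T^m$ of holomorphic functions studied in \cite{sergienko-tkachev, HT}. Hoppe and Tkachev described $\mathcal T^1$, gave examples (quadrics, determinants, Pfaffians and some cubics built from Jordan algebras), and asked for a characterization when $m\ge2$. A related problem, that of Levi-flat minimal hypersurfaces in complex dimension two, was solved by Bryant \cite{bryant}.

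Regarding global properties, recall that there are vertical helicoids which are entire graphs over $\h^n$, ${\rm Nil}_3$ and ${\rm Sol}_3$ \cite{dLR}. We show that there is none over $\R^n$, for any $n$ (Theorem \ref{th-bernstein}). Bernstein's theorem gives this only for $n\le7$ \cite{BDG}.

For general $M$, we answer the question above in the negative. There are counterexamples in every dimension $n\ge3$, and $M$ can even be a complex hyperbolic space (Theorem \ref{th-counter}). We have not settled the question for all space forms. It remains open in $Q_c^n\times\R$, $n\ge4$, for sections with three or more nonzero principal curvatures, outside the class covered by Theorem \ref{th-jordan}.

The paper is organized as follows. Sections \ref{sec-prelim} and \ref{sec-lemmas} contain notation and basic identities. We treat three-dimensional space forms in Section \ref{sec-three}, and higher-dimensional ones in Section \ref{sec-ranktwo}. Section \ref{sec-graphs} deals with pluriharmonic and entire graphs. The counterexamples are given in Section \ref{sec-counter}.

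\section{Preliminaries}\label{sec-prelim}

Let $\Sigma$ be a connected hypersurface of $M\times\R$ with unit normal $N$, height function $\xi$ and angle function $\Theta=\langle N,\partial_t\rangle$. Following \cite{dLR}, we call $\Sigma$ a \emph{vertical helicoid} if $\nabla\xi$ never vanishes, $\Theta$ is nonconstant, the horizontal sections $\Sigma_t=\Sigma\cap(M\times\{t\})$ are minimal in $M\times\{t\}$, and $\nabla\xi$ is an asymptotic direction of $\Sigma$.

A function $u$ on a domain of $M$ is \emph{perfectly harmonic} if
\[
\Delta u=0\quad\text{and}\quad \Delta_\infty u:=\tfrac12\langle\nabla u,\nabla\|\nabla u\|^2\rangle=0.
\]
Equivalently, $u$ is harmonic and its graph is minimal. By \cite[Theorems 1 and 2]{dLR}, vertical helicoids are minimal, and a graph is a vertical helicoid if and only if $u$ is perfectly harmonic and $\|\nabla u\|$ is positive and nonconstant.

\begin{definition}
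We say that $\Sigma$ is a \emph{twisting} if there is a Killing field $K$ of $M$ such that $K+\partial_t$ is tangent to $\Sigma$.
\end{definition}

If $\Gamma_s$ is the flow of $K$, such a $\Sigma$ is locally of the form $\{(\Gamma_s(p),t_0+s)\}$, with $p$ in a piece of $\Sigma_{t_0}$. This is a $1$-pitched twisting in the terminology of \cite{dLR}. For the graph of $u$, the condition reads $K(u)=1$.

\begin{remark}\label{rem-analytic}
In the simply connected space form $Q_c^n$ of curvature $c$, local Killing fields extend globally. Also, minimal hypersurfaces of $Q_c^n\times\R$ are real analytic. So, a vertical helicoid there is locally a graph on an open dense set. It is a twisting provided that, on one graphical piece, there is a local Killing field $K$ with $K(u)=1$.
\end{remark}

Given a perfectly harmonic function $u$ without critical points, we set
\[
f=1/\|\nabla u\|,\qquad \eta=f\nabla u,\qquad Z=f\eta.
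\]
Then $Z(u)=1$, $Z(f)=0$, ${\rm div}\,\eta=0$ and $\overline\nabla_\eta\eta=-\nabla\log f$, where $\overline\nabla$ is the connection of $M$. We write $g$, $A=-\overline\nabla\eta$ and $h=g(A\,\cdot,\cdot)$ for the metric, shape operator and second fundamental form of the level sets of $u$. These are the horizontal sections of its graph, and $\tr A=0$.

\section{Basic Lemmas}\label{sec-lemmas}

In this section, $M$ has constant curvature $c$. We identify the level sets of $u$ by the flow of $Z$, so that the metric of $M$ becomes $g+f^2dt^2$, with $f$ independent of $t$. A dot denotes the derivative in $t$, and $\nabla$ is the connection of the level sets. We put
\[
B=\nabla^2f+cf\,g,
\]
and use the same letter for the associated symmetric operator.

\begin{lemma}\label{lem-evolution}
The following identities hold:
\begin{gather}
\dot g=-2fh,\qquad \dot A=B+fA^2,\qquad \tr B=-f\|A\|^2,\label{eq-var}\\
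\dot B(X,X)=2X(f)h(\nabla f,X)-(\|\nabla f\|^2+2cf^2)h(X,X)+f(\nabla_{\nabla f}h)(X,X),\label{eq-Bdot}\\
2f\langle A,B\rangle+h(\nabla f,\nabla f)+f^2\tr A^3=0,\label{eq-E1}\\
\partial_t\big(h(\nabla f,\nabla f)\big)=B(\nabla f,\nabla f)+3f\|A\nabla f\|^2.\label{eq-hpp}
\end{gather}
\end{lemma}

\begin{proof}
The first two equalities in \eqref{eq-var} are the usual formulae for a normal variation with speed $f$. The third is the trace of the second. Since $\dot f=0$, the variation of $\nabla^2f$ comes only from that of the Christoffel symbols. Together with the Codazzi equation, this gives \eqref{eq-Bdot}. In particular, $\partial_t\tr B=2f\langle A,B\rangle+2h(\nabla f,\nabla f)$. On the other hand, $\partial_t\|A\|^2=2\langle A,B\rangle+2f\tr A^3$, and \eqref{eq-E1} follows. Finally, $\partial_t\nabla f=2fA\nabla f$, and differentiating $df(A\nabla f)$ yields \eqref{eq-hpp}.
\end{proof}

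If $A\equiv0$, then $Z$ is a Killing field by \eqref{eq-var}. This is the case treated in \cite[Theorem 4]{dLR}.

Now suppose that $n\ge4$ and that $A$ has rank two. Let $\N=\ker A$, let $\E$ be its orthogonal complement in the level sets, and let $J$ be a rotation of $\E$ by a right angle. We recall some standard facts (see \cite{DT}). The distribution $\N$ is integrable, and its leaves are totally geodesic in $M$. For $T\in\N$, the \emph{splitting tensor} $C_TX=-(\nabla_XT)_{\E}$, $X\in\E$, satisfies $\nabla_TA=AC_T$ on $\E$. Thus $AC_T$ is symmetric and traceless, so that
\[
C_T=\varphi(T)\,{\rm Id}+\psi(T)J
\]
for some $1$-forms $\varphi,\psi$ on $\N$. Since $(\mathcal L_Th)(X,Y)=(\nabla_Th)(X,Y)-h(C_TX,Y)-h(X,C_TY)$, we have on $\E$
\begin{equation}\label{eq-lie}
\mathcal L_Tg=-2\varphi(T)g,\qquad \mathcal L_Th=-h(C_T\,\cdot,\cdot).
\end{equation}

\begin{lemma}\label{lem-nullity}
For every $T\in\N$, the vector $v=BT$ lies in $\E$ and $h(v,v)=0$. Moreover, $\psi=0$ at any point where $B|_{\N}\ne0$.
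\end{lemma}

\begin{proof}
Extend $T$ to a section of $\N$. Differentiating $AT=0$ gives $v=-A\dot T\in\E$, so $B(T,T)=0$. By \eqref{eq-Bdot}, $\dot B(T,T)=0$. Hence $0=B(T,\dot T)=-h(\dot T,\dot T)$. As $A^2$ is a multiple of the identity on $\E$, we get $h(v,v)=0$.

Choose the extension so that $\nabla_TT=0$. The Ricci identity and the Gauss equation give $(\nabla_TB)X=(\nabla_XB)T$. So, for $X\in\E$,
\[
\langle\nabla_Tv,X\rangle=(\nabla_XB)(T,T)=2\langle C_TX,v\rangle,
\]
that is, $\nabla_Tv=2\varphi(T)v-2\psi(T)Jv$. Therefore,
\[
0=T(h(v,v))=h(C_Tv,v)+2h(\nabla_Tv,v)=-3\psi(T)\,h(Jv,v).
\]
If $v\ne0$, then $h(Jv,v)\ne0$. So the linear form $\psi$ vanishes on the open set $\{T\,;\,BT\ne0\}$, which proves the last assertion.
\end{proof}

\section{Vertical Helicoids in $Q_c^3\times\R$}\label{sec-three}

Let $(r,\vartheta,z)$ be cylindrical coordinates about a geodesic of $Q_c^3$, where $c\in\R$ is arbitrary. The metric is $dr^2+{\rm sn}_c^2(r)\,d\vartheta^2+{\rm cs}_c^2(r)\,dz^2$. The functions $\lambda\vartheta+\mu z$, with $\lambda,\mu\in\R$, are clearly perfectly harmonic. For $\lambda\mu\ne0$, their level sets are the helicoids of $Q_c^3$. The following converse is due to Hamel \cite{hamel} when $c=0$. Our proof does not use his result.

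\begin{theorem}\label{th-three}
Let $u$ be a perfectly harmonic function without critical points on a domain of $Q_c^3$, and assume that its level sets are not all totally geodesic. Then, near each point of an open dense set, $u=\lambda\vartheta+\mu z+{\rm const}$ in suitable cylindrical coordinates, with $\lambda\mu\ne0$.
\end{theorem}

\begin{proof}
By analyticity, $A\neq0$ on an open dense set. If $f$ were constant, \eqref{eq-var} would give $\|A\|^2=-2c$. The Hopf differential of each level set would then have constant nonzero norm. So the level sets would be flat, and the Gauss equation would give $\|A\|^2=2c$, a contradiction. Hence we may work where $A\ne0$ and $\kappa:=\|\nabla\log f\|>0$.

\smallskip
\emph{Step 1: The structure equations.} Take an orthonormal frame with $e_1=\nabla f/\|\nabla f\|$ and $e_3=\eta$, and let $\theta^i$ be the dual coframe. Subscripts on functions denote derivatives along the frame, and we also write $F'=F_3$. Since $\kappa\theta^1=d\log f$ is closed, the forms $\omega_{ij}=\langle\overline\nabla e_i,e_j\rangle$ are
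\[
\omega_{13}=a\theta^1+b\theta^2+\kappa\theta^3,\qquad
\omega_{23}=b\theta^1-a\theta^2,\qquad
\omega_{12}=\alpha\theta^1+\beta\theta^2+b\theta^3,
\]
with $\kappa_2=\alpha\kappa$ and $\kappa'=a\kappa$. Consequently,
\[
[e_1,e_2]=-\alpha e_1-\beta e_2,\qquad [e_1,e_3]=-ae_1-2be_2-\kappa e_3,\qquad [e_2,e_3]=ae_2.
\]
Put $\rho=a^2+b^2>0$. The equations $d\omega_{ij}=\sum_l\omega_{il}\wedge\omega_{lj}-c\,\theta^i\wedge\theta^j$ read
\begin{equation}\label{eq-structure}
\begin{aligned}
a_1+b_2&=2(b\alpha-a\beta), & b_1-a_2&=-2(a\alpha+b\beta),\\
a'&=b^2-a^2-\beta\kappa-c, & b'&=\alpha\kappa-2ab,\\
\alpha'&=b_1+a\alpha+2b\beta, & \beta'&=b_2-a\beta+a\kappa,\\
\kappa_1&=-2(\rho+c)-\kappa^2-\beta\kappa, & \beta_1-\alpha_2&=\rho-c-\alpha^2-\beta^2.
\end{aligned}
\end{equation}
Set
\[
k=\kappa^2/4,\qquad W=\rho+k,\qquad \nu=W+c-2k,\qquad D_1=\kappa e_1,\qquad D_2=\kappa e_2.
\]
Apply $[e_1,e_3]$ to $\log\kappa$, using $\rho'/2=\kappa(b\alpha-a\beta)-a(\rho+c)$. The result is $\kappa(b\alpha-a\beta)=a\nu$. Thus, there is a function $\tau$ such that
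\[
\kappa\alpha=\tau a,\qquad \kappa\beta=\tau b-\nu.
\]
The first seven equations in \eqref{eq-structure} now become
\begin{equation}\label{eq-ode}
a'=2b^2-\tau b-k,\qquad b'=(\tau-2b)a,\qquad k'=2ak,\qquad W'=0,
\end{equation}
and
\begin{equation}\label{eq-D}
\begin{aligned}
D_1a&=2a\nu-(\tau b)', & D_2a&=(\tau a)',\\
D_1b&=2b\nu-2\tau\rho+(\tau a)', & D_2b&=(\tau b)',\\
D_1k&=-2k(W+c+4k+\tau b), & D_2k&=2k\tau a.
\end{aligned}
\end{equation}
Define
\[
I=\rho\,\tau',\qquad \Lambda=2W(W+c),\qquad R=\tau^2\rho+2k\tau b-\Lambda.
\]
From \eqref{eq-ode} and \eqref{eq-D}, we get
\begin{equation}\label{eq-DW}
D_1W=-2R-2k(7W+3c),\qquad D_2W=2I.
\end{equation}
Applying $[e_1,e_2]$ to $\log\kappa$ and using the last equation in \eqref{eq-structure} give, respectively,
\begin{equation}\label{eq-Dtau}
aD_1\tau+bD_2\tau+2k\tau a=-2I,\qquad bD_1\tau-aD_2\tau+2k\tau b=-2R.
\end{equation}
Since $W'=0$, the commutators yield $(D_2W)'=0$ and $(D_1W)'=2aD_1W+2bD_2W$. By \eqref{eq-DW}, this means that
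\begin{equation}\label{eq-IR}
I'=0,\qquad R'=2aR-2bI.
\end{equation}
On the other hand, differentiating the definition of $R$ with \eqref{eq-ode} gives $R'=2I(\tau+kb/\rho)$. Therefore,
\begin{equation}\label{eq-E3}
aR=I(\tau+bW/\rho).
\end{equation}

\smallskip
\emph{Step 2: $I$ vanishes identically.} On an open set where $a\equiv0$, \eqref{eq-ode} shows that $b'=k'=0$ and $\tau=2b-k/b$, so $I=0$. Thus, if $I\not\equiv0$, there is an arc of a trajectory of $e_3$ on which $aI\ne0$. Along it, $I$ and $W>0$ are constants, $k$ is a parameter, and $\rho=W-k$. Put
\[
\partial=k\frac{d}{dk}=\frac{1}{2a}e_3,\qquad x=\frac ba,\qquad y=\frac RI,\qquad q=y-x.
\]
By \eqref{eq-E3}, $\tau+kb/\rho=aq$. So \eqref{eq-ode} and \eqref{eq-IR} give
\begin{equation}\label{eq-planar}
\partial y=y-x,\qquad y=3x+\frac{2\,\partial x}{1+x^2},
\end{equation}
and the definition of $R$ becomes
\begin{equation}\label{eq-constraint}
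I(q+x)+\Lambda=\frac{\rho^2q^2-k^2x^2}{1+x^2}.
\end{equation}
Neither $x$ nor $q$ vanishes identically. Otherwise, \eqref{eq-planar} would force $x=y=0$, whence $\tau=0$ and $I=0$.

We claim that $x$ is an algebraic function of $k$. Applying $\partial$ to \eqref{eq-constraint} and dividing by $q$, we find
\[
I=\rho^2(q+2x)-\frac{x(\rho^2q^2+k^2)+2k\rho q}{1+x^2}.
\]
Eliminating $q^2$ by means of \eqref{eq-constraint} gives
\[
q\Big(\rho^2-Ix-\frac{2k\rho}{1+x^2}\Big)=I(1+x^2)+x(\Lambda+k^2-2\rho^2).
\]
If the coefficient of $q$ vanishes identically along the arc, the claim follows. Otherwise, we solve for $q$ and substitute in \eqref{eq-constraint}. This produces a relation $F(x,k)=0$ with $F$ rational. The function
\[
F(0,k)=\frac{I^2}{\rho(\rho-2k)}+\Lambda-\frac{I^2}{(\rho-2k)^2}
\]
has a pole at $k=W$. So $F\ne0$, and the claim follows again.

By \eqref{eq-planar}, $y\in\R(k,x)$. Hence $x$ and $y$ have Puiseux expansions at $k=\infty$, with complex coefficients, which satisfy \eqref{eq-planar} and \eqref{eq-constraint}. Let $x_0k^p$, $p\in\mathbb Q$, be the leading term of $x$. There are three cases.
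\begin{itemize}
\item If $p>0$, then $y\sim3x$ and $q\sim2x$, and $\partial y=y-x$ gives $p=2/3$. The left side of \eqref{eq-constraint} is then $O(k^{2/3})$, whereas the right side is asymptotic to $3k^2$.
\item If $p<0$, then $y=(3+2p)x_0k^p+o(k^p)$, and $x=y-\partial y$ gives $(1-p)(3+2p)=1$. This equation has no rational root.
\item If $p=0$, the second equation in \eqref{eq-planar} shows that $y$ has a finite limit. By the first, this limit is $x_0$. For $x_0\ne\pm i$, the second equation gives the limit $3x_0$. For $x_0=\pm i$, it gives $(3-p_1)x_0$, where $p_1<0$ is the leading exponent of $x-x_0$. Neither equals $x_0$.
\end{itemize}
Each case is contradictory, so $I\equiv0$.

\smallskip
\emph{Step 3: $a$ vanishes identically.} Suppose that $a\ne0$ on an open set. There, $R=0$ by \eqref{eq-E3}. Equations \eqref{eq-ode}--\eqref{eq-Dtau} then give
\begin{gather*}
D_1\tau=-2k\tau,\qquad D_1W=-2k(7W+3c),\qquad D_1\rho=2k(4k+\tau b-6W-2c),\\
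D_1(kb)=-k\big(12kb+\tau^2b+\tau(2W-k)\big).
\end{gather*}
Substituting these in $D_1R=0$ and using $2k\tau b=\Lambda-\tau^2\rho$, we obtain
\begin{equation}\label{eq-tauW}
(3W+2c)\tau^2=14W^2+12cW+6c^2.
\end{equation}
The right side is positive, so $\tau\ne0$ and $3W+2c>0$. Applying $D_1$ to \eqref{eq-tauW} gives $(27W+13c)\tau^2=4(7W+3c)^2$. Eliminating $\tau^2$, we see that $W$ is a root of a cubic with constant coefficients and leading coefficient $588-378\ne0$. So $W$ is locally constant, and by \eqref{eq-tauW} so is $\tau$. This contradicts $D_1\tau=-2k\tau\ne0$.

\smallskip
\emph{Step 4: Conclusion.} We now have $a=\alpha=I=0$ and $b\ne0$. By \eqref{eq-ode}--\eqref{eq-DW}, the functions $k$ and $W$ are constant on the level surfaces of $f$. Hence so are $b$, $\tau=2b-k/b$ and $\beta$. The trajectories of $e_1$ are geodesics, so these surfaces are parallel. Their shape operator is, up to sign,
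$\left[\begin{smallmatrix}\beta&b\\ b&\kappa\end{smallmatrix}\right]$,
so they have constant and distinct principal curvatures. By the classification of isoparametric surfaces in space forms \cite[Chapter 3]{cecil-ryan}, they are open parts of the tubes $r={\rm const}$ about a geodesic.

The form $\omega_{23}=b\theta^1$ vanishes on these tubes, so $du=\theta^3/f$ restricts to a parallel form on each of them. Since $u_1=0$, it follows that $du=\lambda(r)\,d\vartheta+\mu(r)\,dz$. As $du$ is closed, $\lambda$ and $\mu$ are constant. Finally, $\lambda\mu\ne0$ because $A\neq0$.
\end{proof}

Since $\partial_z/\mu$ is a Killing field, Remark \ref{rem-analytic} gives the following.

\begin{corollary}
Every vertical helicoid of $\R^3\times\R$, $\s^3\times\R$ or $\h^3\times\R$ is a twisting.
\end{corollary}

\section{Vertical Helicoids in $Q_c^n\times\R$}\label{sec-ranktwo}

Consider a local warped product decomposition $L^{n-3}\times_sP^3$ of $Q_c^n$, with metric $g_L+s^2g_P$ and projection $\pi$ onto $P$. The fibers are totally umbilical, so $P$ has constant curvature. For a function $v$ on $P$, we have
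\[
\Delta(v\circ\pi)=s^{-2}\Delta v\quad\text{and}\quad \Delta_\infty(v\circ\pi)=s^{-4}\Delta_\infty v.
\]
So $v\circ\pi$ is perfectly harmonic if and only if $v$ is. Its level sets have at most two nonzero principal curvatures. We show that this construction accounts for all vertical helicoids with this property.

\begin{theorem}\label{th-ranktwo}
Let $\Sigma\subset Q_c^n\times\R$ be a vertical helicoid whose horizontal sections have at most two nonzero principal curvatures at each point. Then $\Sigma$ is a twisting. Moreover, one of the following holds:
\begin{itemize}
\item[\rm i)] The horizontal sections of $\Sigma$ are totally geodesic.
\item[\rm ii)] Near each point of an open dense set, $\Sigma$ is a vertical translate of the graph of $(\lambda\vartheta+\mu z)\circ\pi$. Here $\pi\colon L\times_sP^3\to P^3$ is as above, $(r,\vartheta,z)$ are cylindrical coordinates on $P$, and $\lambda\mu\ne0$.
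\end{itemize}
\end{theorem}

We shall use Hiepko's theorem \cite{hiepko}: if the tangent bundle is the orthogonal sum of a totally geodesic distribution and an umbilical one with parallel mean curvature vector, then the manifold is locally the corresponding warped product. The main step is the following lemma, in the notation of Section \ref{sec-lemmas}.

\begin{lemma}\label{lem-main}
If $n\ge4$ and $A$ has rank two, then $B|_{\N}=0$.
\end{lemma}

\begin{proof}
Suppose that $B|_{\N}\ne0$ on an open set $U$. By Lemma \ref{lem-nullity}, $\psi=0$ on $U$, so $\E$ is integrable and umbilical in each level set of $u$. By the Gauss equation, the curvature tensor of a level set maps triples of vectors of $\E$ into $\E$. The Codazzi equation for the leaves of $\E$ then shows that their mean curvature vector is parallel. Hence each level set is locally a warped product $L\times_sS^2$, with $L$ open in $Q_c^{n-3}$ and $\varphi=-d\log s$. By \eqref{eq-lie}, $h=s\,h_S$, where $h_S$ is a traceless Codazzi tensor on $S$. Thus there are coordinates on $S$ in which
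\[
g_S=e^{2\omega}(dx_1^2+dx_2^2),\qquad h_S=2\,dx_1dx_2.
\]
The eigenvalues of $h_S$ are $\pm b$, where $b=e^{-2\omega}$.

Let $\V$ be the space of solutions of $\nabla^2\phi=-c\,\phi\,g_L$ on $L$. These are the affine functions if $c=0$, and the restrictions of linear functions on the ambient flat space otherwise. The expression
\[
(\phi,\chi)=\langle\nabla\phi,\nabla\chi\rangle+c\,\phi\chi
\]
is constant on $L$ and defines a bilinear form on $\V$. This form is positive definite, positive semidefinite with one-dimensional kernel, or Lorentzian. In particular, \emph{it has no totally null plane}. By the Gauss equation, $s\in\V$ and $S$ has curvature $\bar c-b^2$, where $\bar c=(s,s)$.

Since $B(\N,\N)=0$, we may regard $f$ as a map $S\to\V$. Let $\bar f$ be its class in $\V/\R s$, and write $f_i=\partial f/\partial x_i$. For $T\in\N$, the warped product formulae give
\begin{equation}\label{eq-Bwarped}
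B(T,\partial_{x_i})=s\,T(f_i/s),\qquad B|_{\E}=\nabla_S^2f+(s,f)\,s\,g_S.
\end{equation}
By Lemma \ref{lem-nullity}, $T(f_1/s)\,T(f_2/s)=0$ for all $T$. So we may assume that $\bar f_1=0$ and $\bar f_2\ne0$. The last equality in \eqref{eq-var} reads
\begin{equation}\label{eq-jacobi}
\Delta_Sf+2b^2f+2(s,f)s=0.
\end{equation}
Modulo $s$, it says that $\bar f_{22}=-2e^{-2\omega}\bar f$. Hence $\omega$ depends only on $x_2$. Put $dr=e^\omega dx_2$ and $m=\omega_r$. Then
\begin{equation}\label{eq-gauss}
b_r=-2mb,\qquad m_r+m^2=b^2-\bar c,\qquad \bar f_{rr}+m\bar f_r+2b^2\bar f=0.
\end{equation}

We claim that $f_1=0$. Write $f_1=\gamma s$, with $\gamma$ a function on $S$. Since $\tr A^3=0$, equation \eqref{eq-E1} becomes
\[
2(\gamma_r-m\gamma)f+\gamma f_r=0.
\]
Where $\gamma\ne0$, we thus have $f_r=\ell f$ with $\ell=2m-2\gamma_r/\gamma$. Reducing modulo $s$ shows that $\ell$ is nonzero and depends only on $r$. Differentiating in $x_1$ then gives $\gamma_r=\ell\gamma$, so $\ell=2m/3$ and $m\neq0$. Now \eqref{eq-gauss} yields $m^2+6b^2=3\bar c/2$, whose derivative is $m_r=12b^2$. Inserting both in the second equation of \eqref{eq-gauss}, we get $b^2=-\bar c/2$. So $b$ is constant and $m=0$, a contradiction. This proves the claim.

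It follows that $h(\nabla f,\nabla f)=0$. The argument applies to every level set, so this equality holds on all of $U$. By \eqref{eq-hpp}, $B(\nabla f,\nabla f)+3f\|A\nabla f\|^2=0$. Using \eqref{eq-Bwarped} and dividing by $f_r/s^4$, we can write this as
\[
f_r\big(f_{rr}+3b^2f-(s,f)s\big)+2(f,f_r)s^2=0.
\]
This is an identity in the symmetric square of $\V$, which injects into $C^\infty(L)$. As $f_r$ is not a multiple of $s$, unique factorization gives
\[
(f,f_r)=0\quad\text{and}\quad f_{rr}+3b^2f=(s,f)s.
\]
Comparing with \eqref{eq-jacobi}, we obtain
\begin{equation}\label{eq-last}
mf_r=b^2f-3(s,f)s.
\end{equation}
Differentiate $m\bar f_r=b^2\bar f$ and use $\bar f_{rr}=-3b^2\bar f$. This gives $(m_r+m^2-b^2)\bar f_r=0$, so $(s,s)=\bar c=0$.

Pairing \eqref{eq-last} with $f$ gives $b^2(f,f)=3(s,f)^2$. Since $(f,f)$ is constant, $(s,f)$ is a constant multiple of $b$. Pairing \eqref{eq-last} with $s$ then gives $(2m^2+b^2)(s,f)=0$. Therefore $(s,s)=(s,f)=(f,f)=0$. At a point where $\bar f\ne0$, the vectors $s$ and $f$ span a totally null plane of $\V$, which is impossible.
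\end{proof}

\begin{proof}[Proof of Theorem \ref{th-ranktwo}]
By Remark \ref{rem-analytic}, it suffices to consider the graph of a perfectly harmonic function $u$. If $A\equiv0$, then $Z$ is Killing and $Z(u)=1$. Otherwise, $A$ has rank two on an open dense set, since it is traceless. For $n=3$, we apply Theorem \ref{th-three}.

Let $n\ge4$. By Lemma \ref{lem-main} and \eqref{eq-var}, $\dot A$ vanishes on $\N$. So $\N$ does not depend on $t$. Neither does $\E$, because $\dot g(\N,\cdot)=0$. Take a section $T$ of $\N$ independent of $t$, and differentiate the first equation of \eqref{eq-lie} in $t$. On $\E$, we get
\[
\mathcal L_T(fh)=\dot\varphi(T)g-2\varphi(T)fh.
\]
By the second equation of \eqref{eq-lie}, the traceless part of this equality is
\[
\big(T(f)+f\varphi(T)\big)h-f\psi(T)\,h(J\,\cdot,\cdot)=0.
\]
Hence $\psi=0$ and $\varphi(T)=-T(\log f)$.

Consequently, $\E\oplus\R Z$ is integrable. On this distribution, the Lie derivative of $g+f^2dt^2$ along $T$ is $2T(\log f)$ times that metric. So its leaves are totally umbilical in $Q_c^n$, and therefore have parallel mean curvature vector. By Hiepko's theorem, $Q_c^n$ is locally a warped product $L\times_sP^3$ with $TL=\N$. Since $u$ is constant along $\N$, we have $u=v\circ\pi$, where $v$ is perfectly harmonic on $P$ and its level sets are not totally geodesic. Theorem \ref{th-three} now gives (ii). The Killing field $\partial_z/\mu$ of $P$ lifts to a Killing field $K$ of the warped product, and $K(u)=1$.
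\end{proof}

\section{Vertical Helicoids as Graphs}\label{sec-graphs}

\subsection{Pluriharmonic Graphs}

Let $\mathcal J$ be a simple Euclidean Jordan algebra. We denote by $\det$ its determinant and by $P$ its quadratic representation. We endow $\mathcal J^{\C}$ with the Hermitian product $\tr(x\bar y)$. Recall from \cite[Chapters II and III]{FK} that
\begin{equation}\label{eq-jordan}
d\log\det z=\tr(z^{-1}dz),\qquad d(z^{-1})=-P(z)^{-1}dz,\qquad P(z^{-1})=P(z)^{-1}.
\end{equation}
By the Jordan--von Neumann--Wigner classification \cite[Chapter V]{FK}, up to unitary equivalence and constant factors, $\det$ is one of the following:
\begin{itemize}
\item the coordinate $z$ on $\C$, or the quadric $z_1^2+\cdots+z_k^2$ on $\C^k$, $k\ge3$;
\item the determinant of complex symmetric matrices, or of complex square matrices;
\item the Pfaffian of complex skew-symmetric matrices of even order;
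\item the exceptional cubic on $\C^{27}$.
\end{itemize}

\begin{theorem}\label{th-jordan}
Let $\phi$ be holomorphic on a domain of $\C^m$. The graph of $u=\im\phi$ is minimal if and only if, after a unitary change of coordinates and a translation,
\[
\C^m=V_0\oplus\mathcal J_1^{\C}\oplus\cdots\oplus\mathcal J_l^{\C}
\quad\text{and}\quad
\phi=\ell(z_0)+\sum_{j=1}^l\mu_j\log\det z_j.
\]
Here the sum is orthogonal, $l\ge0$, the $\mathcal J_j$ are simple Euclidean Jordan algebras, $\ell$ is a complex affine function on $V_0$, and $\mu_j\in\R\setminus\{0\}$. In particular, every vertical helicoid of $\C^m\times\R$ which is the graph of a pluriharmonic function is a twisting.
\end{theorem}

In the proof, a \emph{Hermitian Jordan triple} is a finite-dimensional complex vector space with a product $\{x,y,z\}=D(x,y)z$ which is bilinear and symmetric in $(x,z)$, antilinear in $y$, and satisfies
\begin{equation}\label{eq-JT}
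[D(x,y),D(a,b)]=D(D(x,y)a,b)-D(a,D(y,x)b).
\end{equation}
It is \emph{positive} if the Hermitian form $\tr D(x,y)$ is positive definite. We shall use the following standard fact \cite[\S3]{loos}. Suppose that a simple positive triple contains an element $x$ for which $y\mapsto\{x,y,x\}$ is invertible. Then it is the complexification of a simple Euclidean Jordan algebra, with $\{x,y,x\}=P(x)\bar y$, and $\tr D(x,y)$ is a positive multiple of $\tr(x\bar y)$.

\begin{proof}
Here $\langle\,,\rangle$ is the Hermitian product of $V=\C^m$ and of its tensor powers. Put $p=(\partial_i\phi)\in V$ and $H=(\partial_i\partial_j\phi)\in S^2V$. Then $\nabla u=i\bar p$ and $\Delta_\infty u=-\im\langle H,p\otimes p\rangle$. So the graph of $u$ is minimal if and only if $\langle H,p\otimes p\rangle$ is real.

For $\phi=\log\det z$, \eqref{eq-jordan} gives $H=-P(p)$. Thus $\langle H,p\otimes p\rangle=-\langle D(p,p)p,p\rangle$, which is real because $D(p,p)$ is self-adjoint. The condition is preserved by real multiples and orthogonal sums, so the functions in the statement have minimal graphs.

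Conversely, assume that $\langle H,p\otimes p\rangle$ is real. Then
\begin{equation}\label{eq-polar}
\langle H(z),p(w)\otimes p(w)\rangle=\langle p(z)\otimes p(z),H(w)\rangle
\end{equation}
for all $z,w$, since both sides are holomorphic in $(z,\bar w)$ and agree for $z=w$. By analytic continuation, it suffices to determine $\phi$ on an open set where $H$ has constant rank.

\smallskip
\emph{Step 1: The kernel of $H$ is constant.} Let $\xi\in\ker H(z)$, and consider the symmetric bilinear form $G=\phi'''(z)(\xi,\cdot,\cdot)$. Differentiating \eqref{eq-polar} along $\xi$ gives $G(\bar p(w),\bar p(w))=0$ for all $w$. If $\zeta$ is a holomorphic section of $\ker H$, then
\begin{equation}\label{eq-kernel}
\phi'''(a,\zeta,\cdot)=-H(\partial_a\zeta,\cdot)\quad\text{for all } a\in V.
\end{equation}
Evaluating on $\xi$, we see that $G$ descends to $V/\ker H(z)$. The differential of $w\mapsto\bar p(w)$ at $w=z$ has image $(\ker H(z))^\perp$. So the classes of the vectors $\bar p(w)$ fill an open subset of this quotient, and $G=0$. Now \eqref{eq-kernel} shows that $\partial_a\zeta\in\ker H$. Hence $V_0=\ker H$ is constant, and $\phi$ is the sum of an affine function on $V_0$ and a function on $V_0^\perp$. We may therefore assume that $H$ is invertible.

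\smallskip
\emph{Step 2: The triple product.} The image of $p$ is now open, so the tensors $p\otimes p$ span $S^2V$. By \eqref{eq-polar}, any linear relation among the $p(z)\otimes p(z)$ also holds among the $H(z)$. Thus
\[
H=C(p\otimes p)
\]
for a constant linear operator $C$ on $S^2V$, which is self-adjoint by \eqref{eq-polar}. Extend $C$ by zero on $\Lambda^2V$, and let $C_{ij}$ denote its action on the factors $i,j$ of $V^{\otimes3}$. Differentiating once more, we get
\[
\phi'''=\mathcal C(p\otimes p\otimes p),\qquad \mathcal C:=C_{12}(C_{13}+C_{23}).
\]
Hence $\mathcal C$ preserves $S^3V$.

We claim that $\mathcal C$ is self-adjoint. It vanishes on $\Lambda^2V\otimes V$ and preserves $S^2V\otimes V=S^3V\oplus Y$, where $Y$ is the orthogonal complement of $S^3V$. Let $\sigma$ be the compression to $S^2V\otimes V$ of the transposition of the factors $1,3$. The symmetrizer restricts to $(1+2\sigma)/3$, so $\sigma=1$ on $S^3V$ and $\sigma=-1/2$ on $Y$. Also, $C_{13}+C_{23}=2\sigma C_{12}\sigma$ on $S^2V\otimes V$. In block form,
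\[
C_{12}=\begin{bmatrix}a&b\\ b^*&d\end{bmatrix},\qquad
\mathcal C=\begin{bmatrix}2a^2-bb^*&\tfrac12bd-ab\\ 2b^*a-db^*&\tfrac12d^2-b^*b\end{bmatrix}.
\]
The lower left block of $\mathcal C$ vanishes. The upper right block is $-1/2$ times its adjoint, so it vanishes too. The diagonal blocks are self-adjoint, which proves the claim. In other words, $C_{12}$ commutes with $C_{13}+C_{23}$.

Define a triple product by $\langle\{x,y,z\},v\rangle=\langle C(x\otimes z),y\otimes v\rangle$. Then $D(x,y)^*=D(y,x)$. Contracting the commutation relation in the third factor shows that $C$ commutes with $D(x,y)\otimes1+1\otimes D(x,y)$. This is precisely \eqref{eq-JT}. So $V$ is a Hermitian Jordan triple, and $\{p,y,p\}=H\bar y$.

\smallskip
\emph{Step 3: Integration.} Split $V$ orthogonally into irreducible subspaces for the self-adjoint family $\{D(x,y)\}$. By the symmetries of $C$, $\langle\{x,y,z\},v\rangle$ vanishes for vectors in these subspaces unless all four lie in the same one. So $H$ is block diagonal and $\phi$ splits as a sum. We may thus assume that $V$ is irreducible, and hence a simple triple.

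Taking traces in \eqref{eq-JT} and using Schur's lemma, we get $\tr D(x,y)=\lambda\langle x,y\rangle$ with $\lambda\in\R$. The symmetry of $\phi'''$ says that
\[
\{p,y,\{p,z,p\}\}=\{p,z,\{p,y,p\}\}.
\]
As $H$ is invertible, we can choose $y$ with $\{p,y,p\}=p$, and then $D(p,y)={\rm Id}$. Therefore $\lambda\ne0$, and the product is positive after multiplication by the sign of $\lambda$.

Rescale the product so that the form $\tr(x\bar y)$ of the resulting Jordan algebra $\mathcal J$ is $\langle x,y\rangle$. Then make a unitary change of coordinates so that the standard basis is an orthonormal basis of $\mathcal J$. We obtain $H=-\mu^{-1}P(p)$ for some $\mu\in\R\setminus\{0\}$. By \eqref{eq-jordan}, $d(p^{-1})=\mu^{-1}dz$. After a translation, $p=\mu z^{-1}$ and $\phi=\mu\log\det z+{\rm const}$, as required.

Finally, if the graph is a vertical helicoid, then $l\ge1$. The rotations $z_1\mapsto e^{is}z_1$ increase $u$ at the constant rate $\mu_1\,{\rm rank}\,\mathcal J_1\ne0$, so the graph is a twisting.
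\end{proof}

Hoppe and Tkachev \cite[Section 5]{HT} write $F\in\mathcal T^m$ if $F$ is holomorphic and $\sum\overline{F_{ij}}F_iF_j$ is a real multiple of $F$, with a factor which is regular along $F=0$. For $\phi=\log F$, we have
\[
|F|^4\langle H,p\otimes p\rangle=F\sum F_{ij}\overline{F_i}\,\overline{F_j}-\Big(\sum|F_i|^2\Big)^2.
\]
Hence Theorem \ref{th-jordan} answers their question.

\begin{corollary}
A nowhere vanishing holomorphic function on a simply connected domain of $\C^m$ belongs to $\mathcal T^m$ if and only if, up to a unitary change of coordinates and a translation, it equals $e^{\ell(z_0)}\prod_j(\det z_j)^{\mu_j}$, with the notation of Theorem \ref{th-jordan}.
\end{corollary}

\subsection{Entire Graphs}

We shall use the following theorem of Logunov, Lakshmi Priya and Sartori \cite[Theorem 1.2, with $\varepsilon=1/2$]{LPS}. For $n\ge3$, there is $c_n>0$ such that every nonzero harmonic function $u$ on the ball $B_4\subset\R^n$ with $u(0)=0$ satisfies
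\begin{equation}\label{eq-LPS}
\mathcal H^{n-1}(\{u=0\}\cap B_2)\ge c_n\left(\log_2\frac{\sup_{B_1}|u|}{\sup_{B_{1/2}}|u|}\right)^{1/2}.
\end{equation}

\begin{theorem}\label{th-bernstein}
For every $n$, a harmonic function on $\R^n$ whose graph is minimal is affine. In particular, no vertical helicoid of $\R^n\times\R$ is an entire graph.
\end{theorem}

\begin{proof}
We may assume that $n\ge3$, that the function $u$ is nonconstant, and that $u(0)=0$. First, observe that a nonzero homogeneous polynomial $q$ of degree $d\ge2$ never satisfies $\Delta_\infty q=0$. Indeed, at a maximum point $x$ of $|q|$ on the unit sphere, $\nabla q=d\,q(x)\,x$, so $\Delta_\infty q=d^3(d-1)q(x)^3\neq0$.

Applied to the lowest nonconstant Taylor term of $u$ at any point, this shows that $u$ has no critical points (a special case of a theorem of Yu \cite{yu}). Thus $\eta=\nabla u/\|\nabla u\|$ is a smooth unit field with zero divergence. The divergence theorem on $\{u>0\}\cap B_R$ gives
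\[
\mathcal H^{n-1}(\{u=0\}\cap B_R)\le\mathcal H^{n-1}(\partial B_R)\quad\text{for all } R>0.
\]
Applying \eqref{eq-LPS} to the dilations of $u$, we obtain $\sup_{B_{2R}}|u|\le C\sup_{B_R}|u|$, with $C$ independent of $R$. So $u$ has polynomial growth, and is therefore a polynomial. Its top homogeneous part satisfies $\Delta_\infty q=0$, so it has degree one.
\end{proof}

\section{Vertical Helicoids Which Are Not Twistings}\label{sec-counter}

We conclude by showing that the hypothesis on the sections in \cite[Theorem 4]{dLR} cannot be dropped for general $M$. By (i) below, $n=2$ is the only dimension in which it is superfluous for all $M$. By (ii), it is needed even when $M$ is a symmetric space of rank one.

\begin{theorem}\label{th-counter}
In each of the following cases, $M\times\R$ contains a vertical helicoid with nonvanishing angle function, no open subset of which is a twisting, even by a locally defined Killing field.
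\begin{itemize}
\item[\rm i)] $M$ is $\R^n$, $n\ge3$, with a suitable complete analytic metric. The helicoid is an entire graph whose sections have at most two nonzero principal curvatures.
\item[\rm ii)] $M$ is the complex hyperbolic space $\C\h^m$, $m\ge3$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $f=2+\sin x$. Consider on $\R^3$ the complete metric
\[
e^{2\sin z}dx^2+e^{-2\sin z}dy^2+f^2dz^2,
\]
and take its product with the Euclidean space $\R^{n-3}$. The function $u=z$ is harmonic, and $\|\nabla u\|=1/f$ is nonconstant but constant along $\nabla u$. So the graph of $u$ is a vertical helicoid. The only principal curvatures of its sections that can be nonzero are $\pm\cos z/f$. A local Killing field with $K(u)=1$ would preserve $du$, and hence also $f$ and $f^2\|A\|^2=2\cos^2z$. This contradicts $K(z)=1$.

(ii) In horospherical coordinates $(\zeta,\sigma,y)\in\C^{m-1}\times\R\times\R_+$, the metric of $\C\h^m$ is
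\[
y^{-2}(dy^2+|d\zeta|^2)+y^{-4}\Big(d\sigma+\im\sum\bar\zeta_jd\zeta_j\Big)^2.
\]
If $u=v(\zeta)$, then $\Delta u=y^2\Delta v$ and $\Delta_\infty u=y^4\Delta_\infty v$, where the operators on the right are Euclidean. Write $\zeta_1=x_1+ix_2$ and $\zeta_2=x_3+ix_4$, and let $u$ be a local branch of
\[
\arg(x_1+ix_3)+\arg(x_4+ix_2).
\]
Then $u$ is perfectly harmonic and its graph is a vertical helicoid. The form $du$ is single valued and analytic outside the codimension two submanifolds
\[
X_1=\{x_1=x_3=0\},\qquad X_2=\{x_2=x_4=0\},
\]
and $\|du\|$ tends to infinity along both of them.

Suppose that $K(u)=1$ on an open set, for a local Killing field $K$. Then $K$ extends to $\C\h^m$, and $du(K)=1$ outside $X_1\cup X_2$ by analyticity. The flow of $K$ preserves $\|du\|$, so it preserves $X_1$, $X_2$ and $X_0=X_1\cap X_2$. The dilations and the Heisenberg translations that fix the coordinates $\zeta_1,\zeta_2$ leave $u$ invariant and act transitively on $X_0$. Subtracting one of their generators, we may assume that $K$ vanishes at $o=(0,0,1)$.

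The linearization of $K$ at $o$ is skew-symmetric and complex linear. It preserves the normal space $\C^2$ of $X_0$, as well as the planes ${\rm span}\{\partial_{x_1},\partial_{x_3}\}$ and ${\rm span}\{\partial_{x_4},\partial_{x_2}\}$. So it acts by
\[
\partial_{x_1}\mapsto\lambda_1\partial_{x_3},\quad \partial_{x_3}\mapsto-\lambda_1\partial_{x_1},\quad
\partial_{x_4}\mapsto\lambda_2\partial_{x_2},\quad \partial_{x_2}\mapsto-\lambda_2\partial_{x_4}.
\]
Complex linearity gives $\partial_{x_2}\mapsto\lambda_1\partial_{x_4}$, whence $\lambda_1+\lambda_2=0$. But $du$ is homogeneous of degree $-1$ in $(\zeta_1,\zeta_2)$. So, for generic $\zeta\in\C^2$, the value of $du(K)$ at $(\epsilon\zeta,0,1)$ tends to $\lambda_1+\lambda_2$ as $\epsilon\to0$. This contradicts $du(K)=1$.
\end{proof}

\end{document}
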